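\documentclass[12pt]{extarticle}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\ord}{ord}

\title{\textbf{Rees Algebras and Gentle Arrangements}}
\author{Claude}
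\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kahle, K\"uhne, M\"uhlherr, Sturmfels and Wiesmann showed that the likelihood ideal of a hypersurface arrangement presents a Rees algebra. We prove that this ideal is always one ideal quotient by one minor, so that no saturation is needed. We also settle their three questions on gentle arrangements. Gentle does not imply tame, gentleness is not combinatorial, and their octahedron conjecture fails in both directions.
\end{abstract}

\section{Introduction}

This article gives a formula for the likelihood ideal of an arbitrary arrangement $\cA$ of hypersurfaces. Let $\cA$ be defined by coprime homogeneous polynomials $f_1,\dots,f_m$ in $R=\CC[x_1,\dots,x_n]$, and let $\ell_\cA=\sum_i s_i\log f_i$. Applying the module $D(\cA)$ of logarithmic derivations to $\ell_\cA$ gives the \emph{pre-likelihood ideal} $I_0(\cA)\subset R[s]$. It presents the symmetric algebra of the \emph{likelihood module} $M(\cA)$. The main theorem of Kahle, K\"uhne, M\"uhlherr, Sturmfels and Wiesmann \cite[Theorem 1.1]{KKMSW} says that the prime ideal $I(\cA)$ of the likelihood correspondence presents the Rees algebra of $M(\cA)$. Thus $I(\cA)$ is a saturation $I_0(\cA):p^\infty$, with no bound on the exponent. We sharpen this as follows.

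\begin{theorem}\label{thm:main}
Let $r$ be the rank of the Jacobian matrix of $f_1,\dots,f_m$. Let $\theta_1,\dots,\theta_r\in D(\cA)$, and let $\Delta$ be a nonzero $r\times r$ minor of the matrix $(\theta_j(f_i)/f_i)$. Then
\[
I(\cA)\,=\,\langle\,\theta_1(\ell_\cA),\dots,\theta_r(\ell_\cA)\,\rangle:\Delta .
\]
Moreover, $I(\cA)=I_0(\cA):p$ for every nonzero $p$ in the Fitting ideal $\Fitt_{m-r}(M(\cA))$. Hence multiplication by $p$ identifies the Rees algebra of $M(\cA)$ with the ideal $p\cdot\Sym(M(\cA))$.
\end{theorem}

The proof is in Section~\ref{sec:minors}. The closest earlier result is due to Kahle, Schenck, Sturmfels and Wiesmann \cite{KSSW}. They avoid saturation by giving determinantal generators of $I(\cA)$ when $\cA$ has strict normal crossings. Theorem~\ref{thm:main} allows arbitrary singularities. In Section~\ref{sec:hyperplanes} we show that, for hyperplanes, a product of $m-n$ of the $f_i$ can serve as~$p$.

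An arrangement is \emph{gentle} if $I(\cA)=I_0(\cA)$, so that no quotient is needed at all. Tame hyperplane arrangements are gentle, by work of Cohen, Denham, Falk and Varchenko \cite{CDFV}. The article \cite{KKMSW} asks whether the converse holds (Problem 4.4) and whether the matroid decides gentleness (Section 2). It also conjectures that a graphic arrangement is gentle if and only if the octahedron is not an \emph{induced minor} of the graph, that is, a contraction of an induced subgraph (Conjecture 5.5). To our knowledge all three questions were open.

\begin{theorem}\label{thm:answers}
The following hold for hyperplane arrangements.
\begin{enumerate}
\item There is a gentle arrangement of ten planes in $\PP^3$ that is not tame.
\item There are two arrangements of fifteen planes in $\PP^3$ with the same matroid, one of which is gentle and tame while the other is neither.
\item Both implications of the octahedron conjecture fail for graphs on seven vertices.
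\end{enumerate}
\end{theorem}

In Section~\ref{sec:planes} we determine $I(\cA)/I_0(\cA)$ for every arrangement of planes in $\PP^3$, and we deduce the first two items. Section~\ref{sec:graphs} derives the third from an addition theorem for gentleness and a Cayley--Bacharach theorem for critical points.

\section{Minors and Rees algebras}\label{sec:minors}

Set $f=f_1\cdots f_m$. The module $D(\cA)$ consists of the derivations $\theta$ of $R$ with $\theta(f_i)\in\langle f_i\rangle$ for all $i$. The ideal $I_0(\cA)$ is generated by the polynomials $\theta(\ell_\cA)=\sum_i s_i\,\theta(f_i)/f_i$. Their coefficient vectors form a presentation matrix $A$ of $M(\cA)$. This matrix has rank $r$, because $f\,\partial/\partial x_j\in D(\cA)$ for all $j$. Its $r\times r$ minors generate $\Fitt_{m-r}(M(\cA))$. The Rees algebra is the symmetric algebra modulo $R$-torsion, so \cite[Theorem 1.1]{KKMSW} reads
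\begin{equation}\label{eq:rees}
I(\cA)\,=\,\bigl(I_0(\cA)\cdot\CC(x)[s]\bigr)\cap R[s].
\end{equation}
In Theorem~\ref{thm:main} one may always choose the $\theta_j$ among the derivations $f\,\partial/\partial x_j$, so $D(\cA)$ need not be known. Derivations of lower degree give a smaller minor.

\begin{example}[Three lines and a cubic]
The arrangement $\{x,y,z,x^3+y^3+xyz\}$ of \cite[Example 2.8]{KKMSW} is not gentle. Here $r=3$, and three of the generators of $I_0(\cA)$ are
\[
g_1=s_1+s_2+s_3+3s_4,\quad g_2=xz(s_2-s_3)-3y^2s_3,\quad g_3=3x^2s_3+yz(s_2+2s_3+3s_4).
\]
The minor for $s_1,s_2,s_4$ is $3xyz^2$. Hence $I(\cA)=\langle g_1,g_2,g_3\rangle:xyz^2$.
\end{example}

Our tool is Skoda's theorem \cite[Section 9.6]{Laz}. Let $\fg\subset R[s]$ be a nonzero ideal with $r$ generators, and let $\mu\colon Y\to\CC^{n+m}$ be a log resolution of $\fg$. Write $dx$ and $ds$ for the volume forms on $\CC^n$ and $\CC^m$. The multiplier ideal of $\fg^r$ consists of the polynomials $h$ such that
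\begin{equation}\label{eq:skoda}
\ord_E\,\mu^*(h\,dx\wedge ds)\,\geq\, r\cdot\ord_E(\fg)\qquad\text{for all prime divisors }E\subset Y.
\end{equation}
Skoda's theorem states that every such $h$ lies in $\fg$.

\begin{proposition}\label{prop:colon}
Let $g_1,\dots,g_r\in R[s]$ be linear forms in $s$, and let $\Delta$ be a nonzero $r\times r$ minor of their coefficient matrix. Set $\fg=\langle g_1,\dots,g_r\rangle$ and $P=(\fg\cdot\CC(x)[s])\cap R[s]$. Then $P=\fg:\Delta$.
\end{proposition}

In $s$-degree one this is Cramer's rule; compare \cite{BGS}. In $s$-degree $k$ that rule only gives the multiplier $\Delta^k$. The estimate below adapts the comparison of Jacobian ideals and multiplier ideals by Ein, Lazarsfeld, Smith and Varolin \cite[Section 4]{ELSV}.

\begin{proof}
Say $\Delta$ is the minor for $s_1,\dots,s_r$. Over $R[\Delta^{-1}]$ we can use $g_1,\dots,g_r,s_{r+1},\dots,s_m$ as variables. Hence $P=\fg:\Delta^\infty$, and $V(\fg)\setminus V(\Delta)\subseteq V(P)$. Let $q\in P$. It suffices to verify \eqref{eq:skoda} for $h=q\Delta$. We omit $\mu^*$ from the notation and start from the identity
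\begin{equation}\label{eq:jac}
q\Delta\,dx\wedge ds\,=\,q\,dx\wedge dg_1\wedge\dots\wedge dg_r\wedge ds_{r+1}\wedge\dots\wedge ds_m .
\end{equation}
Fix $E$ and set $e=\ord_E(\fg)$. We may assume $e>0$. Near a general point of $E$, let $z$ be an equation of $E$, and write $g_j=z^eu_j$ with $u_j$ regular. Then $dg_j=z^e(du_j+e\,u_j\,dz/z)$, so
\[
dg_1\wedge\dots\wedge dg_r\,=\,z^{re-1}(z\,\alpha+dz\wedge\beta)
\]
for regular forms $\alpha,\beta$. We must find one more factor of $z$ in \eqref{eq:jac}.

Suppose that $E$ does not dominate $\CC^n$. Then $dx$ pulls back to zero on $E$. This means that $dx=z\,\alpha'+dz\wedge\beta'$ with $\alpha',\beta'$ regular. The product of this form with $z\,\alpha+dz\wedge\beta$ is divisible by $z$.

Suppose that $E$ dominates $\CC^n$. Then $\mu(E)\not\subseteq V(\Delta)$, since $\Delta\in R$. Also $\mu(E)\subseteq V(\fg)$, since $e>0$. Hence $\mu(E)\subseteq V(P)$, and $z$ divides $q$.
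\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $g_j=\theta_j(\ell_\cA)$. Since $A$ has rank $r$ and $\Delta\neq0$, these forms generate $I_0(\cA)\cdot\CC(x)[s]$. The first assertion follows from \eqref{eq:rees} and Proposition~\ref{prop:colon}. Applying it to each nonzero $r\times r$ minor of $A$ gives $\Fitt_{m-r}(M(\cA))\cdot I(\cA)\subseteq I_0(\cA)$. Thus $I(\cA)\subseteq I_0(\cA):p$, and the reverse inclusion holds by \eqref{eq:rees}. Finally, $p\cdot\Sym(M(\cA))\cong R[s]/(I_0(\cA):p)$.
\end{proof}

The same proof works for every finitely generated $R$-module $M$. Its first nonzero Fitting ideal annihilates the $R$-torsion of $\Sym(M)$.

\section{Hyperplanes and logarithmic forms}\label{sec:hyperplanes}

From now on the $f_i$ are linear. Adjoining unused variables does not affect gentleness. So, unless stated otherwise, we assume that $\cA$ is \emph{essential}, meaning that the $f_i$ span $R_1$. We write $I$ and $I_0$ for the two ideals, and we set
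\[
\omega_i=\frac{df_i}{f_i},\qquad \omega=\sum_i s_i\omega_i,\qquad K=\Bigl\{y\in\CC^m:\sum_i y_if_i=0\Bigr\},\qquad \Lambda=\Bigl\{s\in\CC^m:\sum_i s_i=0\Bigr\}.
\]
Two known facts will be used. First, $I$ has height $n$ and equals $\sqrt{I_0}$, by \cite[Theorem 2.9 and Corollary 2.10]{CDFV}. In particular, the extra prime in \cite[Example 5.1]{KKMSW} is embedded. Second, a point $x$ is critical for $s$ exactly when $(s_i/f_i(x))_i\in K$. Hence, as in \cite[Section 2.3]{DSt},
\begin{equation}\label{eq:param}
I\,=\,\{\,q\in R[s]\,:\,q(x,f_1(x)y_1,\dots,f_m(x)y_m)=0\ \text{ for all }x\in\CC^n,\ y\in K\,\}.
\end{equation}

For $U\subseteq[m]$ let $p_U=\prod_{j\notin U}f_j$. Let $J\subseteq R[s]$ be the ideal generated by the $p_B$, where $B$ runs over the bases of the matroid of $\cA$. For $U=\{j_1<\dots<j_{n-1}\}$ define
\[
g_U\,=\,\sum_{i\notin U}\det(f_i,f_{j_1},\dots,f_{j_{n-1}})\,p_{U\cup\{i\}}\,s_i .
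\]

\begin{theorem}\label{thm:linear}
We have $I\cap J=\langle g_U:|U|=n-1\rangle\subseteq I_0$. Hence, for every basis $B$,
\[
I\,=\,\langle g_U:|U|=n-1\rangle:p_B\,=\,I_0:p_B .
\]
The image of $J$ in the Rees algebra $R[s]/I$ is a maximal Cohen--Macaulay module.
\end{theorem}

For generic arrangements, generators of this degree appear in \cite[Corollary 2.4]{KSSW}. Recall that $\cA$ is \emph{tame} if its modules of logarithmic forms satisfy $\pd\Omega^p(\cA)\le p$ for all $p$. In that case $(\Omega^\bullet(\cA)[s],\omega\wedge)$ resolves the Rees algebra \cite{CDFV}. We run the same argument on a subcomplex which always satisfies these bounds. Let $W^p\subseteq\Omega^p(\cA)$ be the $R$-module generated by the products $\omega_U=\bigwedge_{i\in U}\omega_i$ with $|U|=p$.

\begin{lemma}\label{lem:pd}
We have $\pd_R W^p\le p$.
\end{lemma}

\begin{proof}
We use an analogue of Deligne's weight filtration. For $k\le p$, let $W^p_k$ be spanned by the $p$-forms $\omega_U\wedge\eta$, where $|U|\le k$ and $\eta$ is a polynomial form. Then $W^p_{-1}=0$ and $W^p_p=W^p$. Consider a flat $X\subseteq\CC^n$ of codimension $k$, with ideal $P_X$. Let $L_X$ be the $\CC$-span of those $\omega_U$ for which $|U|=k$ and $\langle f_i:i\in U\rangle=P_X$. For $i\in U$ we have $f_i\omega_U\in W^k_{k-1}$ and $df_i\wedge\omega_U=0$. So the wedge product induces a surjection
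\[
\bigoplus_{\operatorname{codim}X=k}L_X\otimes_\CC\Omega^{p-k}_X\,\longrightarrow\,W^p_k/W^p_{k-1},
\]
where $\Omega_X^{p-k}$ is the free $R/P_X$-module of polynomial forms on $X$.

The associated primes of the source are among the $P_X$, so injectivity can be checked after localizing at each $P_X$. Only one summand survives there. The $\omega_i$ with $f_i\notin P_X$ become regular, so we may discard them. Choose coordinates with $P_X=\langle x_1,\dots,x_k\rangle$ and grade by the degree in these $k$ variables. A nonzero element of $L_X\otimes\Omega_X^{p-k}$ is a nonzero form whose coefficients have degree $-k$. The coefficients of forms in $W^p_{k-1}$ involve only degrees greater than $-k$. So the map is injective, and $\pd(W^p_k/W^p_{k-1})\le k\le p$.
\end{proof}

\begin{lemma}\label{lem:acyclic}
Let $0\to F^0\to\dots\to F^d\to0$ be a complex of finitely generated modules over a polynomial ring, with $\pd F^p\le p$. Suppose that its cohomology is supported on $V(P)$, for a prime $P$ of height $d$. Then $H^p=0$ for $p<d$. If $H^d\ne0$, then $H^d$ is Cohen--Macaulay and $P$ is its only associated prime.
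\end{lemma}

\begin{proof}
Iterated mapping cones give a quasi-isomorphic complex of projective modules in degrees $0,\dots,d$. It is exact at all primes of height less than $d$. By the acyclicity lemma \cite[Section 20.3]{Eis}, it resolves $H^d$. So $\pd H^d\le d$, while $H^d$ has codimension at least $d$. The Auslander--Buchsbaum formula gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Contraction $\iota_\theta$ with $\theta\in D(\cA)$ preserves $W^\bullet$, and
\begin{equation}\label{eq:homotopy}
\iota_\theta(\omega\wedge\eta)+\omega\wedge\iota_\theta\eta\,=\,\theta(\ell_\cA)\,\eta .
\end{equation}
So $I_0$ annihilates the cohomology of $(W^\bullet[s],\omega\wedge)$. Identify $n$-forms with their coefficients with respect to $dx/f$. Then $W^n[s]=J$ and $\omega\wedge\omega_U=g_U$. Each $\omega_U$ with $|U|=n-1$ is logarithmic, so it equals $\iota_\theta(dx/f)$ for some $\theta\in D(\cA)$. By \eqref{eq:homotopy}, $g_U=\theta(\ell_\cA)\in I_0$.

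The top cohomology $H^n=J/\langle g_U\rangle$ surjects onto $J/(I\cap J)\ne0$. By Lemmas \ref{lem:pd} and \ref{lem:acyclic}, it is Cohen--Macaulay and $I$ is its only associated prime. So $f$ is a nonzerodivisor on $H^n$. After inverting $f$, both $\langle g_U\rangle$ and $I\cap J$ are generated by the partial derivatives of $\ell_\cA$. Hence the kernel of our surjection is $f$-torsion, and it must vanish. The quotient formulas follow because $p_B\in J\setminus I$ and $I$ is prime.
\end{proof}

We shall also need the projective version of this complex, studied by Denham and Schulze \cite{DSch}. Let $\Omega^p_\cA$ be the reflexive sheaf of logarithmic $p$-forms on $\PP^{n-1}$, and let $\cT$ be the dual of $\Omega^1_\cA$. Write $H^j_*$ for the direct sum of the cohomology of all twists, and $\theta_E$ for the Euler derivation. Up to shifts in degree, we have
\[
\Omega^1(\cA)=R\,\omega_1\oplus H^0_*(\Omega^1_\cA)\qquad\text{and}\qquad H^0_*(\cT)=D(\cA)/R\,\theta_E .
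\]
For $s\in\Lambda$, the form $\omega$ is a global section of $\Omega^1_\cA$. Under the identifications $\Omega_\cA^{n-1}=\cO(m-n)$ and $\Omega^{n-2}_\cA=\cT(m-n)$, the last map in $(\Omega_\cA^\bullet,\omega\wedge)$ is $\theta\mapsto\theta(\ell_\cA)$.

\section{Gentle and tame arrangements of planes}\label{sec:planes}

In this section $n=4$. Set $N(\cA)=H^1_*(\Omega^1_\cA)$. By local duality, this is the graded dual of $\Ext^2_R(\Omega^1(\cA),R)$. The modules $\Omega^p(\cA)$ are reflexive. So they have projective dimension at most two, and at most one away from the origin. It follows that $N(\cA)$ has finite length, and that $\cA$ is tame if and only if $N(\cA)=0$. Gentleness is the following weaker condition.

\begin{theorem}\label{thm:planes}
For every essential arrangement of planes in $\PP^3$,
\[
I/I_0\,\cong\,\ker\bigl(\,\omega\wedge\colon\,N(\cA)\otimes_\CC\CC[\Lambda]\longrightarrow H^1_*(\Omega^2_\cA)\otimes_\CC\CC[\Lambda]\,\bigr).
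\]
\end{theorem}

\begin{proof}
Both ideals contain $\sum_i s_i$, so we view them in $R\otimes\CC[\Lambda]$. Put $\cF^p=\Omega^p_\cA\otimes\CC[\Lambda]$. On each standard affine chart of $\PP^3$, the module $\cF^0$ is free and all $\cF^p$ have projective dimension at most one. By \eqref{eq:homotopy}, the cohomology of $(\cF^\bullet,\omega\wedge)$ is supported on $V(I)$, which has codimension three in $\PP^3\times\Lambda$. By Lemma~\ref{lem:acyclic}, the complex is exact in degrees $p<3$, and its top cohomology has no $f$-torsion. The latter says that $I_0$ and $I$ define the same ideal sheaf $\cI$. We obtain an exact sequence
\[
0\longrightarrow\cF^1/\omega\cF^0\longrightarrow\cF^2\longrightarrow\cI(m-4)\longrightarrow0 .
\]
The prime ideal $I$ is saturated with respect to $\langle x_1,\dots,x_4\rangle$, so $H^0_*(\cI)=I$. The image of $H^0_*(\cF^2)$ in it is $I_0$. Finally, $H^1_*(\cF^1/\omega\cF^0)=H^1_*(\cF^1)$, since $H^1_*(\cO)=H^2_*(\cO)=0$ on $\PP^3$. The long exact sequence in cohomology gives the result.
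\end{proof}

Suppose that three planes, say the first three, share a line $X$. They satisfy a \emph{three-term relation} $c_X\in K$. Write it as $u_1+u_2+u_3=0$ with $u_i=c_{X,i}f_i$. The form
\begin{equation}\label{eq:tau}
\tau_X\,=\,\frac{\omega_2-\omega_3}{u_1}\,=\,\frac{\omega_3-\omega_1}{u_2}\,=\,\frac{\omega_1-\omega_2}{u_3}
\end{equation}
is logarithmic and lies in $H^0_*(\Omega^1_\cA)$. Call two planes of $\cA$ adjacent if their common line lies on a third plane. We say that $\cA$ is \emph{linked} if the resulting graph is connected.

\begin{corollary}\label{cor:linked}
A linked arrangement of planes in $\PP^3$ is gentle if and only if it is tame.
\end{corollary}

\begin{proof}
If $N(\cA)=0$, then $\cA$ is gentle by Theorem~\ref{thm:planes}. Otherwise choose a nonzero $\nu\in N(\cA)$ that is killed by all linear forms. In the situation of \eqref{eq:tau}, we have $(\omega_1-\omega_2)\wedge\nu=\tau_X\wedge u_3\nu=0$. Since $\cA$ is linked, it follows that $(\omega_i-\omega_j)\wedge\nu=0$ for all $i,j$. So $\nu\otimes1$ lies in the kernel in Theorem~\ref{thm:planes}.
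\end{proof}

We compute $N(\cA)$ from the dependencies among three-term relations. Such dependencies were studied by Brandt and Terao \cite{BT}. Abe and Murai \cite{AM} use the forms \eqref{eq:tau} and their higher analogues to describe $\Omega^1$ for graphic arrangements.

\begin{lemma}\label{lem:N}
Assume that no line lies on four planes of $\cA$. Let $\mathcal X$ be the set of lines that lie on three planes.
\begin{enumerate}
\item If the vectors $c_X$ for $X\in\mathcal X$ are linearly independent, then $N(\cA)=0$.
\item Suppose that they satisfy exactly one dependency up to scaling, that it involves every $c_X$, and that the lines in $\mathcal X$ have no common point. Then $\dim_\CC N(\cA)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
As in \cite{Dol}, there is a resolution $0\to R\otimes K\to R^m\to W^1\to0$ whose first map is $y\mapsto(y_if_i)_i$. Indeed, the cokernel of that map has projective dimension at most one and is free in codimension one. So it is torsion-free, and it has the same rank as its quotient $W^1$.

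Let $V=W^1+\sum_X R\,\tau_X$. By Saito's criterion \cite{OT}, $V$ agrees with $\Omega^1(\cA)$ at all primes of height at most two. By \eqref{eq:tau}, the ideal $P_X$ kills $\tau_X$ modulo $W^1$. The form $\tau_X$ does not lie in the localization of $W^1$ at $P_X$, because its coefficients have degree $-2$ in $u_1,u_2$. Hence $V/W^1=\bigoplus_X R/P_X$. Combining the resolution of $W^1$ with Koszul complexes gives
\[
0\to R^{\mathcal X}\to (R^2)^{\mathcal X}\oplus(R\otimes K)\to R^{\mathcal X}\oplus R^m\to V\to0 .
\]
The two relations for $X$ are $\rho_1=u_1\tau_X-\omega_2+\omega_3$ and $\rho_2=u_2\tau_X-\omega_3+\omega_1$. As formal expressions, they satisfy $u_1\rho_2-u_2\rho_1=u_1\omega_1+u_2\omega_2+u_3\omega_3$. So the first map sends the basis vector of $X$ to $((-u_2,u_1),-c_X)$. Dualizing, we find
\[
\Ext^2_R(V,R)\,=\,\operatorname{coker}\Bigl(R\otimes K^*\to\bigoplus_X R/P_X\Bigr),\qquad a\mapsto(a(c_X))_X .
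\]
This is zero in the first case, and it is $R/\sum_X P_X=\CC$ in the second. In both cases $V$ has depth at least two at all primes of height at least three. None of these primes can then be associated to $\Omega^1(\cA)/V$. Hence $V=\Omega^1(\cA)$, and the lemma follows.
\end{proof}

\begin{example}[Nine planes]\label{ex:nine}
Let $\cA'$ consist of the forms $x_i$, $x_i+x_4$ and $x_i+x_j+x_4$, for distinct $i,j\in\{1,2,3\}$. This is \cite[Example 5.3]{CDFV}. Its three-term relations are the six relations $c_{ij}$ given by $x_i+(x_j+x_4)-(x_i+x_j+x_4)=0$. Their only dependency is $c_{12}+c_{23}+c_{31}=c_{21}+c_{32}+c_{13}$. So $N(\cA')=\CC$. Since $\cA'$ is linked, we recover the known fact that it is neither tame nor gentle.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:answers} (1)]
Let $H=\{h=0\}$ be a plane that passes through no point of the intersection lattice of $\cA'$ from Example~\ref{ex:nine}. Set $\cA=\cA'\cup\{h\}$, and let $\cA''$ be the induced line arrangement in $H$. There are no new triple lines. So $N(\cA)=\CC$ by Lemma~\ref{lem:N}, and $\cA$ is not tame.

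Near each point of $H$, the arrangement $\cA'$ is the product of $\cA''$ with a line transverse to $H$. Hence there are exact sequences
\[
0\to\Omega^1_{\cA'}(-1)\xrightarrow{\,h\,}\Omega^1_{\cA'}\to\Omega^1_{\cA'}\otimes\cO_H\to0,\qquad
0\to\cO_H(-1)\to\Omega^1_{\cA'}\otimes\cO_H\to\Omega^1_{\cA''}\to0 .
\]
Since $h\cdot N(\cA')=0$ and $H^1_*(\cO_H)=0$, pulling back forms to $H$ gives an injection $N(\cA')\to H^1_*(\Omega^1_{\cA''})$. The local product structure also provides a residue map along $H$, and the pullback factors as
\[
\Omega^1_{\cA'}\,\hookrightarrow\,\Omega^1_\cA\,\xrightarrow{\ (dh/h\,-\,\omega_1)\wedge\ }\,\Omega^2_\cA\,\xrightarrow{\ \operatorname{res}_H\ }\,\Omega^1_{\cA''}.
\]
So $(dh/h-\omega_1)\wedge\nu\neq0$ for a generator $\nu$ of $N(\cA)$. This is the value of $\omega\wedge\nu$ at a point of $\Lambda$. The map in Theorem~\ref{thm:planes} is therefore a nonzero map from $\CC[\Lambda]$ to a free $\CC[\Lambda]$-module. It is injective, and $\cA$ is gentle.
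\end{proof}

The next construction is modeled on the pair of arrangements of nine lines due to Ziegler \cite{Zie} and Yuzvinsky \cite{Yuz}. Their triple points are the vertices of the graph $K_{3,3}$. We use the Petersen graph $\Gamma$ instead.

\begin{proof}[Proof of Theorem~\ref{thm:answers} (2)]
Let $z_e$ be coordinates on $\CC^{15}$, indexed by the edges of $\Gamma$. For each of the ten vertices $v$, impose an equation $\sum_{e\ni v}c_{v,e}\,z_e=0$. Let $L_1$ be the solution space when $(c_{v,e})$ is the signed incidence matrix of an orientation of $\Gamma$. Let $L_2$ be the solution space when the thirty coefficients are general.

Let $F$ be a set of edges. A combination of the equations with multipliers $t_v$ is supported on $F$ if and only if $t_vc_{v,e}+t_wc_{w,e}=0$ for all edges $e=vw$ outside $F$. For $L_1$, this says that $t$ is constant on each component of $\Gamma-F$. For $L_2$, it forces $t$ to vanish on each component that contains a cycle, and it leaves one free parameter on each component that is a tree. Taking $F=\emptyset$, we see that the equations of $L_1$ have exactly one dependency, which involves all ten, while those of $L_2$ are independent. So $\dim L_1=6$ and $\dim L_2=5$. Moreover, $\{z_e:e\in F\}$ is dependent on $L_1$ if and only if $\Gamma-F$ is disconnected. It is dependent on $L_2$ if and only if some component of $\Gamma-F$ is a tree.

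These two conditions agree when $|F|\le4$. If $\Gamma-F$ is connected, then it has at least eleven edges, so it is not a tree. Otherwise its smallest component has at most five vertices. Since $\Gamma$ is cubic of girth five, at least five edges leave any set of three, four or five vertices. So that component is a vertex or an edge, and hence a tree. This also shows that the only dependent sets with $|F|\le3$ are the ten triples of edges at a vertex.

Let $\cA_i$ be the restriction of the fifteen forms $z_e$ to a general four-dimensional subspace of $L_i$. Restriction does not change which sets of size at most four are dependent. Hence $\cA_1$ and $\cA_2$ have the same simple matroid of rank four. Their three-term relations are the ten equations, and no line lies on four planes. Both are linked, since $\Gamma$ is connected. By Lemma~\ref{lem:N}, $\cA_2$ is tame and $\cA_1$ is not. By Corollary~\ref{cor:linked}, $\cA_2$ is gentle and $\cA_1$ is not.
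\end{proof}

\section{Graphic arrangements}\label{sec:graphs}

The arrangement $\cA(G)$ of a graph $G$ consists of the forms $x_i-x_j$ for the edges $ij$. We call $G$ gentle if $\cA(G)$ is. Chordal graphs give free arrangements, so they are gentle \cite[Theorem 4.3]{KKMSW}. A theorem of M\"uhlherr \cite{Mue}, stated in \cite[Theorem 5.8]{KKMSW}, says that $D(\cA(G))$ is generated by the derivations
\begin{equation}\label{eq:gens}
\theta_k=\sum_i x_i^k\,\partial_{x_i}\quad(k\geq0)\qquad\text{and}\qquad\theta^T_C=\sum_{i\in C}\,\prod_{t\in T}(x_i-x_t)\,\partial_{x_i}.
\end{equation}
Here $T$ is a set of vertices such that $G-T$ is disconnected, and $C$ is a component of $G-T$. For fixed $T$, the sum $\sum_C\theta^T_C$ is an $R$-linear combination of $\theta_0,\dots,\theta_{|T|}$.

We begin with a way to build gentle arrangements. It is in the spirit of the addition theorems for freeness \cite{OT} and tameness \cite{Abe}, and of the deletion--restriction formula in \cite{DGS}. The arrangements here need not be essential.

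\begin{theorem}\label{thm:addition}
Let $\cA'$ and $\cA''$ be the deletion and the restriction of a hyperplane arrangement $\cA$ at $H=\{f_m=0\}$. If $\cA'$ and $\cA''$ are gentle and the restriction map $D(\cA)\to D(\cA'')$ is surjective, then $\cA$ is gentle.
\end{theorem}

\begin{proof}
We regard $\cA''$ as the list $f_1|_H,\dots,f_{m-1}|_H$. Repeating a hyperplane replaces its $s$-variable by a sum of variables in both ideals, so it does not affect gentleness. Every linear relation of $\cA'$ or of $\cA''$ extends to an element of $K$. By \eqref{eq:param}, setting $s_m=0$ maps $I(\cA)$ into $I(\cA')$, and setting $s_m=f_m=0$ maps $I(\cA)$ into $I(\cA'')$. By our hypotheses, the second substitution maps $I_0(\cA)$ onto $I_0(\cA'')=I(\cA'')$.

Let $q\in I(\cA)$ be homogeneous of degree $k$ in $s$. We show $q\in I_0(\cA)$ by induction on $k$. If $k=0$ then $q=0$. For $k>0$, after subtracting an element of $I_0(\cA)$, we can write $q=f_mq_1+s_mq_2$, where $q_1$ does not involve $s_m$. Then $f_mq_1\in I(\cA')$, and hence $q_1\in I(\cA')=I_0(\cA')$. For $\theta\in D(\cA')$ we have $f_m\theta\in D(\cA)$ and
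\[
(f_m\theta)(\ell_\cA)\,=\,f_m\,\theta(\ell_{\cA'})+\theta(f_m)\,s_m .
\]
Therefore $q\equiv s_mq_3$ modulo $I_0(\cA)$, for some $q_3$ of degree $k-1$ in $s$. If $s_m\notin I(\cA)$, then $q_3\in I(\cA)$ and we are done by induction. If $s_m\in I(\cA)$, then $f_m$ is not in the span of the other forms, by \eqref{eq:param}. Some derivation then fixes $f_m$ and kills the others, so $s_m\in I_0(\cA)$.
\end{proof}

\begin{corollary}\label{cor:edge}
Let $e=uv$ be an edge of $G$ such that no induced cycle of $G-e$ contains both $u$ and $v$. If $G-e$ and $G/e$ are gentle, then so is $G$. In particular, $G$ is gentle if it has an edge whose deletion and contraction are both chordal.
\end{corollary}

\begin{proof}
We lift the generators \eqref{eq:gens} from $G/e$ to $G$. This is immediate for the $\theta_k$, and for $\theta^T_C$ when $T$ does not contain the contracted vertex. Otherwise, let $T_0$ be the rest of $T$. If $C$ contains no neighbor of $v$, then $C$ is a component of $G-(T_0\cup\{u\})$, and $\theta_C^{T_0\cup\{u\}}$ is a lift. The same holds with $u$ and $v$ exchanged. At most one component contains neighbors of both vertices, since shortest $u$--$v$ paths through two such components would form an induced cycle of $G-e$. The derivation of that component lifts as well, because $\sum_C\theta_C^T$ does. Now apply Theorem~\ref{thm:addition}. If $G-e$ is chordal, its induced cycles are triangles, so the hypothesis on cycles holds.
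\end{proof}

\begin{example}[A split octahedron]\label{ex:split}
Take the wheel with rim $abcd$ and hub $w$. Add two vertices $u,v$ and the five edges $ua,uc,vb,vd,uv$. Contracting $uv$ in the resulting graph $G$ gives the octahedron. We claim that $G$ is gentle. Set $G_1=G-ua$ and $G_2=G_1-vb$, and apply Corollary~\ref{cor:edge} as follows.
\begin{enumerate}
\item The graph $G_2-uv$ is the wheel with two pendant edges, and $G_2/uv$ is the wheel with a triangle attached along $cd$. In both graphs, deleting or contracting $ab$ gives a chordal graph, so both are gentle. No cycle of $G_2-uv$ contains $u$. Hence $G_2$ is gentle.
\item The graph $G_1/vb$ is $K_5-ac$ with a triangle attached along $bc$, so it is chordal. The only induced cycle of $G_2$ through $v$ is $cuvd$, and it avoids $b$. Hence $G_1$ is gentle.
\item In $G/ua$, contracting $vb$ gives $K_5$. Deleting $vb$ gives $K_5-bd$ with a triangle attached along $ad$, which is chordal. So $G/ua$ is gentle. The only induced cycles of $G_1$ through $u$ are $cuvb$ and $cuvd$, and they avoid $a$. Hence $G$ is gentle.
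\end{enumerate}
\end{example}

For the other implication we need an obstruction to gentleness. Let $\cA$ be essential again, and set $\beta=|\chi_\cA'(1)|$, where $\chi_\cA$ is the characteristic polynomial. Assume $\beta>0$. By Orlik and Terao \cite{OT95}, for general $s\in\Lambda$ the critical points of $\ell_\cA$ in the complement of $\cA$ in $\PP^{n-1}$ are nondegenerate, and they form a set $Z$ of size $\beta$.

For general $s$, the specialization $I|_s\subset R$ is the homogeneous vanishing ideal of $Z$. Indeed, $V(I)\subset\CC^n\times\Lambda$ is an integral variety of dimension $m$ that dominates $\Lambda$. Its general fiber is reduced of pure dimension one, and it meets $\{f=0\}$ in a finite set. So that fiber is the cone over $Z$.

\begin{theorem}\label{thm:CB}
Let $n\geq3$ and $\beta>0$. Suppose that $K$ is not spanned by three-term relations. Then, for general $s\in\Lambda$, the critical points fail to impose independent conditions on forms of degree $m-2n+1$. That is, $\dim_\CC\,(R/I|_s)_{m-2n+1}<\beta$.
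\end{theorem}

\begin{proof}
Set $d=n-1$ and fix a general $s\in\Lambda$. The complex $(\Omega^\bullet_\cA,\omega\wedge)$ on $\PP^d$ resolves $\cO_Z(m-n)$. Off the arrangement, it is the Koszul complex of a section with nondegenerate zeros. At a point $x$ on the arrangement, it is exact by \eqref{eq:homotopy}, applied to the Euler vector field of an affine chart centered at $x$. The pairing of that field with $\omega$ has the value $\sum_{f_i(x)=0}s_i\neq0$ at $x$.

Choose a nonzero $a\in K^*$ that vanishes on all three-term relations. Writing $b_i=\theta(f_i)/f_i$ identifies $\cT$ with the kernel of
\[
\cO\otimes\Lambda^*\longrightarrow\cO(1)\otimes K^*,\qquad b\,\mapsto\,\Bigl(y\mapsto\sum_i b_if_iy_i\Bigr),
\]
where $\Lambda^*=\CC^m/\CC(1,\dots,1)$. Let $\widehat\cT$ be the preimage of $\cO(1)\otimes a$. There is an exact sequence $0\to\cT\to\widehat\cT\to\cJ(1)\to0$ for some ideal sheaf $\cJ$.

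Let $x$ be a point where the forms $f_i$ that vanish span a space of dimension at most two. The relations among these forms are spanned by three-term relations. So we can write $a(y)=\sum a_iy_i$ with $a_i=0$ whenever $f_i(x)=0$. The vector $(a_i/f_i)_i$ is then a section of $\widehat\cT(-1)$ near $x$ that maps to $1\in\cJ$. Hence $V(\cJ)$ has codimension at least three. This implies $\cJ^\vee=\cO$ and $\mathcal{E}xt^1(\cJ,\cO)=0$. With $\cF=\widehat\cT^\vee$, we obtain the exact sequence
\[
0\longrightarrow\cO(-1)\longrightarrow\cF\longrightarrow\Omega^1_\cA\longrightarrow0 .
\]
The functional $b\mapsto\sum s_ib_i$ is a section $\sigma$ of $\cF$ that lifts $\omega$. Splicing gives an exact sequence
\begin{equation}\label{eq:yoneda}
0\to\cO(-1)\to\cF/\cO\sigma\to\Omega^2_\cA\to\dots\to\Omega^d_\cA\to\cO_Z(m-n)\to0 .
\end{equation}
Let $\xi\in\Ext^d(\cO_Z(m-n),\cO(-1))$ be its class.

We claim that $\xi\neq0$. At $x\in Z$, the section $\sigma$ takes the value $a(y)$ on $(a_i/f_i)_i$, where $y=(s_i/f_i(x))_i\in K$. The map $\CC^n\times K\to\Lambda$ in \eqref{eq:param} is dominant, and it remains dominant on the open set where $f(x)\,a(y)\ne0$. As $s$ is general, we have $a(y)\neq0$ for some $x\in Z$. Then $\cF/\cO\sigma$ is free at $x$, so the stalk of \eqref{eq:yoneda} is a free resolution of the residue field at $x$. If its class were zero, then its first map would split. The residue field would have projective dimension less than $d$, which is false. This proves the claim.

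The pullback of $\xi$ to $\Omega^d_\cA=\cO(m-n)$ is zero, because the last map in \eqref{eq:yoneda} splits after this pullback. By Serre duality, $\Ext^d(\mathcal G,\cO(-1))=H^0(\mathcal G(1-n))^*$, naturally in the coherent sheaf $\mathcal G$. So $\xi$ is a nonzero linear functional on $H^0(\cO_Z(m-2n+1))\cong\CC^\beta$ that vanishes on all polynomials of degree $m-2n+1$.
\end{proof}

\begin{example}[The complement of a $7$-cycle]\label{ex:antihole}
Let $G$ be the complement of the cycle $C_7$. It is $4$-regular with $m=14$ edges. The octahedron is not an induced minor of $G$. Indeed, deleting a vertex leaves only ten edges. Every edge lies in a triangle, so contracting it creates a vertex of degree three.

We show that $G$ is not gentle. Set $x_7=0$ to make $\cA(G)$ essential, with $n=6$. The space $K$ has dimension eight, and $G$ has only seven triangles. Partitions into independent sets of $G$ are matchings of $C_7$. So, in terms of falling factorials, the chromatic polynomial is $(t)_7+7\,(t)_6+14\,(t)_5+7\,(t)_4$. This gives $\beta=5!-7\cdot4!+14\cdot3!-7\cdot2!=22$. By Theorem~\ref{thm:CB},
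\[
\dim_\CC\,(R/I|_s)_3\,\le\,21\qquad\text{for general }s\in\Lambda .
\]
If $|T|\le4$ and $G-T$ is disconnected, then $G-T$ consists of three consecutive vertices of $C_7$. There are seven such $T$, each with two components. By \eqref{eq:gens}, the ideal $I_0|_s$ is generated up to degree three by one linear form, one quadric and eight cubics. These come from $\theta_2,\theta_3,\theta_4$ and one $\theta^T_C$ for each $T$. Modulo the linear form at least five variables remain, so
\[
\dim_\CC\,(R/I_0|_s)_3\,\geq\,35-5-8\,=\,22 .
\]
Hence $I_0\neq I$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:answers} (3)]
The graph in Example~\ref{ex:split} is gentle and contracts to the octahedron. The graph in Example~\ref{ex:antihole} is not gentle, and the octahedron is not among its induced minors.
\end{proof}

Seven vertices is the minimum, by the computation in \cite[Theorem 5.2]{KKMSW}. The octahedron is not gentle \cite[Example 5.1]{KKMSW}, so Example~\ref{ex:split} also shows that gentle graphs are not closed under contraction. Hence no list of forbidden induced minors can characterize them. We leave the following open.

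\begin{problem}
Find a combinatorial characterization of gentle graphs.
\end{problem}

\end{document}
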